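\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hf}{\tfrac12}

\title{Optimal error term and twists for the shifted second moment\\
of Gaussian Hecke $L$-functions $L(s,\lambda^k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ji evaluated the smoothed shifted second moment of $L(s,\lambda^k)$,
$k\asymp K$, with an error $O(K^{1/2+\epsilon})$ for shifts of size at most
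$\log K$. We show that for fixed shifts the error is $K^{1/2}$ times an
explicit almost periodic function of $\log K$, up to $o(K^{1/2})$, and that
the order $K^{1/2}$ is attained. We also extend the formula to shifts of size
almost $K$. We then evaluate the moment twisted by $\lambda(\fl)^k$,
uniformly in the ideal $\fl$. The error term conjectured by Ji turns out to
be equivalent to the vanishing of exceptional Maa\ss{} forms at certain
Heegner points. On average over $\fl$ the exceptional forms are controlled
unconditionally, which allows Dirichlet polynomials of length
$K^{1/4-\epsilon}$. It follows that $L(\frac12,\lambda^k)\ne0$ for a
proportion at least $61/125$ of all $k$.
\end{abstract}

\section{Introduction}

The character $\lambda((z))=(z/|z|)^4$ of the ideals of $\Z[i]$ and its
powers detect Gaussian integers in sectors. Write
\[
L_k(s)=L(s,\lambda^k)=\sum_{\fa}\frac{\lambda(\fa)^k}{N(\fa)^s},
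\qquad L_0(s)=\zeta(s)L(s,\chi_{-4}).
\]
For real $x$ and $|\Re\alpha|<\frac12$ put
\[
\gamma_x(\alpha)=\pi^{-\alpha}
\left(\frac{\Gamma(|x|+\frac12+\alpha)}{\Gamma(|x|+\frac12-\alpha)}\right)^{1/2},
\qquad L_k^*(\alpha)=\gamma_{2k}(\alpha)L_k(\hf+\alpha),
\]
with the branch fixed by $\gamma_x(0)=1$. The functional equation says that
$L_k^*$ is even. The conductor is of order $k^2$, so the second moment over
$k$ is comparable with the fourth moment of $\zeta(s)$.

In 1985 Sarnak \cite{Sa} bounded a fourth moment averaged over both $k$ and
the height. In 2021 Waxman \cite{Wax} showed under the generalized Riemann
hypothesis that at least $75\%$ of the values $L_k(\frac12)$ are nonzero. In
August 2026 Ji \cite{Ji} obtained the four main terms of the smoothed shifted
second moment with an error $O(K^{1/2+\epsilon})$, for shifts of modulus
$O(\log K)$ and real part $O(1/\log K)$. The same formula with a fixed twist
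$\lambda(\fl)^k$ was left as \cite[Conjecture 9.1]{Ji}. In October 2026 Gao
\cite{Gao} evaluated the unsmoothed central second moment with an error
$O(K\log^2K)$, for every imaginary quadratic field of class number one, and
deduced that $\gg K/\log K$ central values are nonzero.

For the fourth moment of $\zeta(s)$ more is known. Motohashi's explicit
formula and the work of Ivi\'c and Motohashi give an error exponent
$\frac23+\epsilon$ and an $\Omega$-result with exponent $\frac12$; see
\cite{Mo}. Twists bring in congruence subgroups and their exceptional
eigenvalues \cite{Mo2}. Bettin, Bui, Li and Radziwi\l\l{} \cite{BBLR}, using
the work of Watt \cite{Watt}, handle Dirichlet polynomials with length
exponent $\frac14-\epsilon$. We prove the counterparts of these results for
$L_k(s)$.

An ideal is \emph{rational} if it is generated by a positive integer, and
\emph{primitive} if it has no rational divisor other than $(1)$. Let $q$ be
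the norm of the primitive part of $\fl$. The diagonal series is
\begin{equation}\label{A}
\begin{split}
\mathcal A_\fl(\alpha,\beta)
&=\sum_{\fl\fa\mathfrak b\ \mathrm{rational}}
\frac1{N(\fa)^{\frac12+\alpha}N(\mathfrak b)^{\frac12+\beta}}\\
&=\frac{\zeta(1+2\alpha)\zeta(1+2\beta)L_0(1+\alpha+\beta)}{\zeta(2+2\alpha+2\beta)}
\prod_{p^d\parallel q}\frac{h_d-x^2y^2h_{d-2}}{1+xy},
\end{split}
\end{equation}
where $x=p^{-1/2-\alpha}$, $y=p^{-1/2-\beta}$, $h_d=\sum_{i+j=d}x^iy^j$ and
$h_{-1}=0$; see \cite[(9.5)]{Ji}. Let $\Phi$ be smooth and supported in
$[1,2]$, and put $\widetilde\Phi(s)=\int x^s\Phi(x)\,\dd x$. With the two
signs chosen independently, define
\begin{align*}
m_\fl(x)&=\sum_{\pm,\pm}\gamma_x(\pm\alpha)\gamma_x(\pm\beta)
\mathcal A_\fl(\pm\alpha,\pm\beta),\\
\E_\fl&=\sum_{k\ge1}\Phi\Big(\frac kK\Big)\lambda(\fl)^kL_k^*(\alpha)L_k^*(\beta)
-\int\Phi\Big(\frac xK\Big)m_\fl(2x)\,\dd x .
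\end{align*}
Both depend only on the primitive part of $\fl$. We drop the subscript when
$\fl=(1)$. Finally set
\[
\alpha=u+v,\quad \beta=u-v,\quad
\kappa=|\Re\alpha|+|\Re\beta|,\quad T=(1+|u|)(1+|v|).
\]

\begin{theorem}\label{T1}
Let $\epsilon>0$, $\kappa\le\frac12-\epsilon$ and $T\le K^{1-\epsilon}$. Then
\[
\E\ll_{\Phi,\epsilon}K^{1/2}\,T^{(1+\kappa)/3+\epsilon}.
\]
In particular $\E\ll K^{1/2}$ for bounded shifts.
\end{theorem}

The four main terms carry the powers $K^{1\pm2u}$ and $K^{1\pm2v}$, so
$\kappa<\frac12$ is exactly the range in which all four exceed $K^{1/2}$. The
case $u=0$, $v=it$ gives the mean of $|L_k(\frac12+it)|^2$ for all
$|t|\le K^{1-\epsilon}$.

In the range of \cite{Ji}, the completed function used there and the function
$(2k/\pi)^\alpha L_k(\frac12+\alpha)$ both differ from $L_k^*(\alpha)$ by
smooth factors $1+O(K^{-1+\epsilon})$. These can be moved into $\Phi$, which
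changes the main terms by $O(K^\epsilon)$. So Theorem \ref{T1} contains
\cite[Theorem 1.1]{Ji} with a smaller error. In the same way, Ji's conjecture
is the assertion that $\E_\fl\ll_\fl K^{1/2+\epsilon}$ for all $\fl$ and
$\Phi$ in that range.

Let $u_j$ run over an orthonormal Hecke basis of even Maa\ss{} cusp forms of
level one, with eigenvalues $\frac14+t_j^2$ and first coefficients $\rho_j$
as in \eqref{Fourier}. Put
\begin{equation}\label{c}
c(t)=2\pi^{\frac12-2u-2v}\,\Gamma(it)\,
\frac{\Gamma(\frac14+u-\frac{it}2)\Gamma(\frac14+v-\frac{it}2)}
{\Gamma(\frac14-u+\frac{it}2)\Gamma(\frac14-v+\frac{it}2)}.
\end{equation}

\begin{theorem}\label{T2}
For fixed shifts with $\kappa<\frac12$,
\begin{equation}\label{second}
\begin{split}
\E={}&\frac1{16}\sum_j\overline{\rho_j}\,u_j(i)L(\hf+2u,u_j)L(\hf+2v,u_j)\\
&\qquad\times\sum_\pm c(\pm t_j)\widetilde\Phi(-\hf\pm it_j)(2K)^{\frac12\pm it_j}
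+o(K^{1/2}),
\end{split}
\end{equation}
and the series converges absolutely. Moreover:
\begin{itemize}
\item[(i)] For almost all $(u,v)\in(i\mathbb R)^2$ we have
$\E=\Omega(K^{1/2})$ for every $\Phi\ne0$.
\item[(ii)] There is $t_*>0$ such that, at $u=v=0$, we have
$\E=\Omega_\pm(K^{1/2})$ for every real $\Phi$ with
$\widetilde\Phi(-\frac12+it_*)\ne0$.
\end{itemize}
\end{theorem}

A primitive ideal $\fl$ of norm $q$ determines the Heegner point
$z_\fl\in\Gamma_0(q)\backslash\mathbb H$ of the pair of lattices
$\Z[i]\supset\fl$. Let $\theta(\fl)$ be the largest $\theta>0$ such that some
cusp form on $\Gamma_0(q)$ with eigenvalue $\frac14-\theta^2$ is nonzero at
$z_\fl$. Put $\theta(\fl)=0$ if there is no such form. Kim and Sarnak
\cite{KS} give $\theta(\fl)\le7/64$, and Selberg's eigenvalue conjecture
predicts $\theta(\fl)=0$.

\begin{theorem}\label{T3}
Let $\fl$ denote a primitive ideal and $q$ its norm.
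\begin{itemize}
\item[(i)] Under the hypotheses of Theorem \ref{T1}, with an absolute
constant $B$,
\[
\E_\fl\ll_{\Phi,\epsilon}T^BK^{\frac12+\epsilon}q^{\frac12+\kappa+\epsilon}
(1+K/q)^{\theta(\fl)}.
\]
\item[(ii)] Ji's conjecture is true if and only if $\theta(\fl)=0$ for every $\fl$.
\item[(iii)] If $u,v\ll1/\log K$ and $1\le Q\le K$, then
\[
\sum_{N(\fl)\le Q}|\E_\fl|\ll_{\Phi,\epsilon}
K^{\frac12+\epsilon}Q^{3/2}(1+K/Q^2)^{7/64}.
\]
\end{itemize}
\end{theorem}

Thus Ji's twisted formula holds for every fixed $\fl$ with an error
$O(K^{39/64+\epsilon})$. It holds with the conjectured error for $q\le880$,
because Selberg's conjecture has been verified for these levels \cite{BLS}.
We do not obtain the exponent $\frac12$ for all $\fl$. By (ii), that is a case
of Selberg's conjecture. In (iii) the exceptional spectrum costs nothing at
$Q=K^{1/2}$, which is the size that matters for mollification.

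\begin{corollary}\label{C1}
There is a cubic polynomial $P_3$ with leading coefficient $1/(2\pi)$ such that
\[
\sum_{1\le k\le K}L_k(\hf)^2=KP_3(\log K)+O(K^{\frac23+\epsilon}).
\]
The error term is not $o(K^{1/2})$.
\end{corollary}

\begin{corollary}\label{C2}
As $K\to\infty$,
\[
\#\{1\le k\le K: L_k(\hf)\ne0\}\ge\Big(\frac{61}{125}-o(1)\Big)K.
\]
\end{corollary}

The proof of the moment formula differs from Ji's. The twisted product of two
$L$-values is the value at $z_\fl$ of a product $F_{2k}$ of Eisenstein series
of opposite weights. The four main terms come from the four Eisenstein series
that must be subtracted to make $F_n$ square-integrable. The Laplacian acts on
the sequence $(F_n)$ by a three-term recurrence, which determines how the
spectral coefficients depend on $n$.

Several ingredients have earlier sources. Expanding such products spectrally
is the idea behind Reznikov's anisotropic Rankin--Selberg identity for cusp
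forms \cite{Re}. The subtraction follows Zagier \cite{Za} and Michel and
Venkatesh \cite{MV}. Recurrences of this kind are used in the conformal
bootstrap for compact surfaces; see \cite{Boot} and
\cite[Proposition 14.5]{Ad}. Wilson polynomials occur in Bir\'o's work on
triple products \cite{Bi}. The mollifier calculation follows Soundararajan
\cite{So} and Conrey and Snaith \cite{CS}.

Section 2 contains the recurrence and a spectral bound at $z_\fl$. Section 3
removes the main terms, and Section 4 expands what remains. Theorems \ref{T1}
and \ref{T2} and Corollary \ref{C1} are proved in Section 5, Theorem \ref{T3}
in Section 6, and Corollary \ref{C2} in Section 7. Section 8 states what we
expect for large twists.

\subsection{Notation and Conventions}

The letter $B$ denotes an absolute constant that may change from line to
line, and $A$ is arbitrarily large. Auxiliary exponents $\epsilon$ are
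arbitrarily small. We take $K$ large and assume the hypotheses of Theorem
\ref{T1}. Upper bounds depend on $\Phi$ linearly through the suprema of
finitely many derivatives.

The function $m_\fl$ is holomorphic in the shifts for $\kappa<\frac12$. Indeed,
by \eqref{A} it has at most simple poles along $u=0$, $v=0$, $u=\pm v$, and it
is invariant under the reflection in each of these lines.

Fix $\delta>0$, small in terms of $\epsilon$. Call the shifts \emph{separated}
if $|u|,|v|,|u\pm v|\ge\delta$. Given $(u_0,v_0)$, one of the five radii
$r=10^j\delta$, $1\le j\le5$, is such that none of $|u_0|,|v_0|,|u_0\pm v_0|$
lies in $[r/2,5r)$. The torus $|u-u_0|=3r$, $|v-v_0|=r$ then consists of
separated shifts. By Cauchy's formula it suffices to prove the upper bounds and
\eqref{second} for separated shifts, and we assume separation unless we say
otherwise.

\section{Two Basic Lemmas}

For a lattice $\Lambda\subset\mathbb C$ of covolume $|\Lambda|$ and $n\in\Z$, let
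\[
Z_n(\Lambda,s)=\sum_{\omega\in\Lambda\setminus\{0\}}
\Big(\frac{\omega}{\bar\omega}\Big)^n\Big(\frac{|\Lambda|}{|\omega|^2}\Big)^s,
\]
continued analytically. This is an Eisenstein series of weight $2n$. It is
invariant under real dilations of $\Lambda$, and
$\gamma_n(\alpha)Z_n(\Lambda,\frac12+\alpha)$ is even in $\alpha$.

For $z\in\mathbb H$ put $\Lambda_a=\Z+\Z az$. The map
$z\mapsto(\Lambda_1,\Lambda_q)$ identifies $Y_q=\Gamma_0(q)\backslash\mathbb H$
with the similarity classes of pairs of lattices with cyclic quotient of order
$q$. With $g_n=\gamma_n(\alpha)\gamma_n(\beta)$, define on $Y_q$
\[
F_n(z)=g_n\,Z_n(\Lambda_q,\hf+\alpha)\,Z_{-n}(\Lambda_1,\hf+\beta).
\]
For $n\ge0$ put
$a_n=a_{-1-n}=\prod_\pm(n+\frac12\pm\alpha)^{1/2}(n+\frac12\pm\beta)^{1/2}$.
For $n\in\Z$ put $e_n=2n^2+\frac12-\alpha^2-\beta^2-a_n-a_{n-1}$. Define a
symmetric operator on sequences by
\begin{equation}\label{D}
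(Db)_n=-a_n(b_{n+1}-b_n)+a_{n-1}(b_n-b_{n-1})+e_nb_n .
\end{equation}
Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$.

\begin{lemma}\label{rec}
We have $\Delta F_n=(DF)_n$, and $Dg=s(1-s)g$ with $s=1+\alpha+\beta$.
If $\fl$ is primitive of norm $q$, then $F_n(z_\fl)=0$ for odd $n$, and
\[
F_{2k}(z_\fl)=16\lambda(\fl)^kL^*_{|k|}(\alpha)L^*_{|k|}(\beta).
\]
\end{lemma}

\begin{proof}
The vector fields $\mathsf R=\omega\partial_{\bar\omega}$ and
$\mathsf L=\bar\omega\partial_\omega$ lie in $\mathfrak{sl}_2(\mathbb C)$, so
they act as derivations on functions of pairs of lattices. Termwise
differentiation gives
\begin{equation}\label{RL}
\mathsf RZ_n=-(n+s)Z_{n+1},\qquad \mathsf LZ_n=(n-s)Z_{n-1}.
\end{equation}
On rotation-invariant functions $\Delta=-\mathsf L\mathsf R$. For
$F'_n=F_n/g_n$ the Leibniz rule therefore gives
\begin{equation}\label{raw}
\begin{split}
\Delta F_n'={}&(2n^2+\hf-\alpha^2-\beta^2)F_n'
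-(n+\hf+\alpha)(n+\hf+\beta)F'_{n+1}\\
&-(n-\hf-\alpha)(n-\hf-\beta)F'_{n-1}.
\end{split}
\end{equation}
For $n\ge0$ we have
$\gamma_{n+1}(\alpha)/\gamma_n(\alpha)=(n+\frac12+\alpha)^{1/2}(n+\frac12-\alpha)^{-1/2}$,
so \eqref{raw} is the first assertion. The three coefficients in \eqref{raw}
add up to $s(1-s)$, which is the second.

Finally $Z_n(\ell\,\Z[i],s)=(\ell/\bar\ell)^nZ_n(\Z[i],s)$. Summing over units
shows that $Z_n(\Z[i],s)$ is $0$ for odd $n$ and $4L_{|k|}(s)$ for $n=2k$.
\end{proof}

We give $Y_q$ the hyperbolic measure, of total mass $V_q\ll q^{1+\epsilon}$.
The symbol $\int\cdots\dd\varphi$ means the sum over an orthonormal basis of
cusp forms, plus $\sum_\fa\frac1{4\pi}\int\cdots\dd t$ over the Eisenstein
series $E_\fa(\cdot,\frac12+it)$; see \cite{Iw}. The eigenvalue of $\varphi$
is $\frac14+t_\varphi^2$. We put $\theta_\varphi=|\Im t_\varphi|\le7/64$ and
call $\varphi$ exceptional if $\theta_\varphi>0$.

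\begin{lemma}\label{local}
If $\fl$ is primitive of norm $q$ and $U\ge1$, then
\[
\int_{|t_\varphi|\le U}|\varphi(z_\fl)|^2\,\dd\varphi\ll U^2,
\qquad
\sum_{\theta_\varphi>0}q^{2\theta_\varphi}|\varphi(z_\fl)|^2\ll q^\epsilon .
\]
\end{lemma}

\begin{proof}
Let $h_r$ be the Selberg transform of the indicator function of a hyperbolic
disc $\mathcal B(z,r)$. Bessel's inequality for the automorphic kernel gives
\begin{equation}\label{bessel}
\int|h_r(t_\varphi)\varphi(z_\fl)|^2\,\dd\varphi
\le\sum_{\gamma\in\Gamma_0(q)}
\operatorname{area}\big(\mathcal B(z_\fl,r)\cap\mathcal B(\gamma z_\fl,r)\big).
\end{equation}
Take $r$ to be a small multiple of $1/U$. Then $h_r(t)\gg U^{-2}$ for
$|t|\le U$. The right side is $O(U^{-2})$, because $z_\fl$ is equivalent to
$i$ under $\mathrm{SL}_2(\Z)$. This proves the first bound.

For the second, view $\Gamma_0(q)$ as the group of real-linear maps of
determinant one that preserve $\Z[i]$ and $\fl=(\ell)$. Such a map has the form
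$\gamma(\omega)=(a\omega+b\bar\omega)/2$ with $a,b\in\Z[i]$ and
$|a|^2-|b|^2=4$. The distance $\varrho$ from $z_\fl$ to $\gamma z_\fl$
satisfies $2\cosh\varrho=2+|b|^2$. Now
$b\bar\ell=\gamma(\ell)+i\gamma(i\ell)$ lies in $\fl$, and
$\gcd(\ell,\bar\ell)$ divides $1+i$. Hence $q\mid2|b|^2$. So there are
$O(1+x^{1+\epsilon}/q)$ elements $\gamma$ with $e^\varrho\le x$.

Take $e^r=3q$. The area in \eqref{bessel} is $O(e^{r-\varrho/2})$ and vanishes
for $\varrho>2r$. The right side is therefore $O(q^{1+\epsilon})$. Since
$h_r(i\theta)\gg q^{1/2+\theta}$, the second bound follows.
\end{proof}

\section{The Main Decomposition}

Let $\fc$ run over the real lines through $0$ that meet
$\Lambda_1\setminus\{0\}$, and let $\omega_\fc$ generate $\Lambda_1\cap\fc$.
Then $\Lambda_q\cap\fc$ is generated by $d\omega_\fc$ for some divisor
$d=d(\fc)$ of $q$. The heights of the two lattices along $\fc$ are
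\[
y_\fc=|\Lambda_1|/|\omega_\fc|^2,\qquad y'_\fc=y_\fc\,q/d^2 .
\]
A lattice has at least $q$ sublattices with cyclic quotient of order $q$. For
given $\fc$ and $d$,
\begin{equation}\label{count}
\text{at most $d$ of these sublattices have $d(\fc)=d$.}
\end{equation}
Indeed, if $\omega_\fc,\omega'$ is a basis of $\Lambda_1$, such a sublattice
has a basis $d\omega_\fc$, $(q/d)\omega'+j\omega_\fc$ with $0\le j<d$.

The cusps $\fa$ of $Y_q$ are the orbits of lines. If $w_\fa$ is the width of
$\fa$, then $\sum_{\fc\in\fa}y_\fc^s=w_\fa^sE_\fa(z,s)$. This function is
holomorphic for $\Re s\ge\frac12$, apart from a pole at $s=1$ with constant
residue, and grows polynomially in $\Im s$. By \eqref{count}, the widths of
the cusps with a given $d$ add up to at most $d$.

By analytic continuation define
\begin{align*}
\mathcal D(z;\alpha,\beta)&=4\zeta(1+2\alpha)\zeta(1+2\beta)
\sum_\fc(y'_\fc)^{\frac12+\alpha}y_\fc^{\frac12+\beta},\\
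M_n(z)&=\sum_{\pm,\pm}\gamma_n(\pm\alpha)\gamma_n(\pm\beta)\mathcal D(z;\pm\alpha,\pm\beta),
\qquad G_n=F_n-M_n .
\end{align*}
The series $\mathcal D$ is the part of the double sum $F_n/g_n$ in which the
two vectors are parallel. At $z_\fl$, each pair of ideals in \eqref{A}
accounts for eight such pairs of vectors. Hence
\begin{equation}\label{Mn}
M_n(z_\fl)=8m_\fl(n).
\end{equation}
The operator $D$ is even in $\alpha$ and in $\beta$. So Lemma \ref{rec} gives
$\Delta M_n=(DM)_n$, and therefore
\begin{equation}\label{DG}
\Delta G_n=(DG)_n .
\end{equation}

\begin{proposition}\label{L2}
The function $G_n$ lies in $L^2(Y_q)$, is orthogonal to the constants, and
satisfies
\[
\|G_n\|\ll\big((1+|n|)T\big)^Bq^{\frac12+\kappa+\epsilon}.
\]
\end{proposition}

\begin{proof}
We suppress factors $((1+|n|)T)^B$. Put
$C(y,\alpha)=2\sum_\pm\gamma_n(\pm\alpha)\zeta(1\pm2\alpha)y^{1/2\pm\alpha}$.
For $y_\fc\ge\frac12$ the Fourier expansion along $\fc$ reads
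\[
\gamma_n(\beta)Z_{-n}(\Lambda_1,\hf+\beta)
=(\omega_\fc/\bar\omega_\fc)^{-n}C(y_\fc,\beta)+O(y_\fc^{-10}).
\]
The error is polynomial in $n$ and $T$, as one sees by Poisson summation along
$\fc$ and a bounded number of integrations by parts.

Let $H=\max y_\fc$ and $H'=\max y'_\fc$. Both exceed $\frac12$, and
$q^{-1}\le H'/H\le q$. The proportion of $Y_q$ on which $H\ge Y$ is $O(1/Y)$,
and likewise for $H'$. At most one line has $y_\fc>1$. Fix a smooth function
$W$ equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. The factor of $F_n$
belonging to $\Lambda_1$ is then $P+R$, where
\[
P=\sum_\fc(\omega_\fc/\bar\omega_\fc)^{-n}W(y_\fc)C(y_\fc,\beta)
\ll H^{\frac12+|\Re\beta|},\qquad R\ll H^{-1}.
\]
Write the other factor as $P'+R'$ in the same way.

\emph{Terms containing a remainder.} We have $R'\ll\min(1,q/H)$. A dyadic
decomposition in $H$ shows that $PR'$ has mean square
$O(q^{2\kappa+\epsilon})$. The same holds for $P'R$ and $RR'$.

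\emph{Two different lines.} Suppose that $H$ and $H'$ are attained on
different lines. Two independent vectors of $\Lambda_1$ span an area of at
least $|\Lambda_1|$, so $HH'\le q$.

Fix $\Lambda_1$ of covolume one, and suppose $H'\ge Y'$ is attained on $\fc$.
Then $|\omega_\fc|^2\le q/(d^2Y')$. This disc also contains the shortest
vector of $\Lambda_1$, which is independent of $\omega_\fc$. So it contains
$O(q/(d^2Y'))$ lattice points. By \eqref{count}, the proportion of such
sublattices is $\ll\sum_{d\mid q}1/(dY')$.

Thus $H\asymp Y$, $H'\asymp Y'$ occurs with different lines on a proportion
$O(q^\epsilon/(YY'))$ of $Y_q$. This part of $PP'$ also has mean square
$O(q^{2\kappa+\epsilon})$.

\emph{A common line.} The rest of $PP'$ is $\sum_\fc\psi_{d(\fc)}(y_\fc)$, where
\[
\psi_d(y)=W(y')W(y)C(y',\alpha)C(y,\beta),\qquad y'=yq/d^2 .
\]
The transform $\widehat\psi_d(s)=\int_0^\infty\psi_d(y)y^{-s-1}\dd y$ continues
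meromorphically, with simple poles at $1\pm\alpha\pm\beta$. For
$\Re s<1-\kappa$ it is the transform of
$\psi_d^\circ=\psi_d-C(y',\alpha)C(y,\beta)$. Apply Mellin inversion and move
the line to $\Re s=\frac12$. The four poles give $M_n$ and the pole at $s=1$
gives a constant. What remains is
\[
\frac1{2\pi i}\sum_\fa\int_{(1/2)}w_\fa^s\,\widehat\psi_{d(\fa)}(s)E_\fa(z,s)\,\dd s .
\]
The function $\psi_d^\circ$ is supported in $y\le2\max(1,d^2/q)$. By
Plancherel's theorem for the continuous spectrum, and since $\kappa<\frac12$,
the squared norm of the last display is
\[
\ll\sum_{d\mid q}d\int_0^\infty|\psi_d^\circ(y)|^2\frac{\dd y}{y^2}
\ll q^{2\kappa}\sum_{d\mid q}d\max(1,q/d^2)\ll q^{1+2\kappa+\epsilon}.
\]

So $G_n$ is a constant plus a function of the asserted norm, and it suffices
to prove that $\int G_n=0$. Truncate every cusp at height $Y$. The two factors
of $F_n$ have distinct Casimir eigenvalues $\frac14-\alpha^2$ and
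$\frac14-\beta^2$. The four terms of $M_n$ have nonzero eigenvalues. Green's
formula therefore expresses the truncated integral of $G_n$ as a linear
combination of the powers $Y^{\pm\alpha\pm\beta}$, plus $o(1)$. It converges as
$Y\to\infty$ and no exponent is zero, so the limit is $0$.
\end{proof}

\section{The Recurrence and the Spectral Expansion}

By \eqref{DG} and Proposition \ref{L2}, every $\Delta^jG_n$ lies in
$L^2(Y_q)$. Hence the expansion
\[
G_n(z)=\int b_n(\varphi)\varphi(z)\,\dd\varphi,\qquad
b_n(\varphi)=\langle G_n,\varphi\rangle,
\]
converges absolutely, and $Db(\varphi)=(\frac14+t_\varphi^2)b(\varphi)$. For
cuspidal $\varphi$ we have $b_n(\varphi)=\langle F_n,\varphi\rangle$. We write
$\tau=1+|t|$.

We have $a_n^2=((n+\frac12)^2-u^2-v^2)^2-4u^2v^2$. So once $n$ exceeds a large
multiple of $T$,
\begin{equation}\label{ae}
a_n=(n+\hf)^2+O(T^2),\qquad e_n\ll T^2/n^2 .
\end{equation}
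These expressions extend holomorphically to complex $n$ of that size, with
the same bounds.

\begin{lemma}\label{ode}
Let $t$ be real or imaginary with $\theta=|\Im t|\le\frac14$, and suppose that
$Db=(\frac14+t^2)b$. There is a solution $\phi$ of
$(x^2\phi')'+(\frac14+t^2)\phi=0$ with the following properties. Put
$[\phi]_x=|\phi(x)|+x|\phi'(x)|/\tau$. For an absolute constant $C$ and all
$n\ge C\tau^2T$,
\[
b_n=\phi(n)+O\Big(\frac{\tau^2T}{n}[\phi]_n\Big),\qquad
[\phi]_n\asymp|b_n|+\frac n\tau|b_n-b_{n-1}| .
\]
Also $[\phi]_{xy}\ll x^{\theta-1/2}(1+\log x)[\phi]_y$ for $x\ge1$ and $y>0$.
\end{lemma}

\begin{proof}
Put $\mu=\frac14+t^2$ and $w_n=a_{n-1}(b_n-b_{n-1})/n$. The recurrence becomes
\[
(n+1)w_{n+1}=nw_n-(\mu-e_n)b_n,\qquad b_{n+1}=b_n+(n+1)w_{n+1}/a_n .
\]
Let $X_n=(b_n,w_n)^{\mathsf T}$, with norm $|b_n|+|w_n|/\tau$, and let
$\mathsf A=\left(\begin{smallmatrix}0&1\\-\mu&-1\end{smallmatrix}\right)$. Then
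$\|\mathsf A\|\ll\tau$, and \eqref{ae} gives
\[
X_{n+1}=\big((1+1/n)^{\mathsf A}+O(\tau^2T/n^2)\big)X_n .
\]
Since $(\mathsf A+\frac12)^2=-t^2$, we have
$x^{\mathsf A+1/2}=\cos(t\log x)+t^{-1}\sin(t\log x)(\mathsf A+\frac12)$. Hence
\begin{equation}\label{xA}
\|x^{\pm(\mathsf A+1/2)}\|\ll x^\theta(1+\log x)\qquad(x\ge1).
\end{equation}
Fix $n\ge C\tau^2T$ and put $X'_m=(m/n)^{-\mathsf A}X_m$ for $m\ge n$. Then
$X'_{m+1}=(1+\mathsf E_m)X'_m$, where
\[
\sum_{m\ge n}\|\mathsf E_m\|\ll\sum_{m\ge n}
\Big(\frac mn\Big)^{1/2}\Big(1+\log\frac mn\Big)^2\frac{\tau^2T}{m^2}\ll\frac{\tau^2T}n .
\]
So $X_\infty=\lim m^{-\mathsf A}X_m$ exists, and
$\|n^{\mathsf A}X_\infty-X_n\|\ll\tau^2Tn^{-1}\|X_n\|$. Define $\phi$ by
$(\phi(x),x\phi'(x))^{\mathsf T}=x^{\mathsf A}X_\infty$. The first two
assertions follow when $C$ is large, and the last one is \eqref{xA}.
\end{proof}

\begin{proposition}\label{spec}
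Suppose that $\Phi^{(j)}\ll_jS^j$ with $1\le S\le K^{1/2}$. Let $U=SK^\eta$
with $\eta>0$ fixed. For primitive $\fl$ of norm $q$,
\begin{equation}\label{main}
16\,\E_\fl=\int_{|t_\varphi|\le U}\sum_n\Phi\Big(\frac n{2K}\Big)
b_n(\varphi)\,\varphi(z_\fl)\,\dd\varphi+O(q^{\frac12+\kappa+\epsilon}K^{-A}).
\end{equation}
Moreover, with $\tau=1+|t_\varphi|$,
\begin{equation}\label{parts}
\sum_n\Phi\Big(\frac n{2K}\Big)b_n(\varphi)\ll_j(S/\tau)^{2j}\sum_{K\le n\le5K}|b_n(\varphi)|.
\end{equation}
\end{proposition}

\begin{proof}
Put $h(n)=\Phi(n/2K)$. For $x\asymp K$, each derivative of $\gamma_x(\alpha)$
saves a factor $T/K$. Poisson summation thus gives
$\sum_nh(n)m_\fl(n)=2\int\Phi(x/K)m_\fl(2x)\,\dd x+O(q^\epsilon K^{-A})$.
By Lemma \ref{rec} and \eqref{Mn}, $16\E_\fl$ equals $\sum_nh(n)G_n(z_\fl)$ up
to this error.

By \eqref{ae} and Cauchy's estimates, the $i$-th derivatives of $a_x$ and
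$e_x$ are $O(K^{2-i})$ and $O(K^{-i})$ for $x\asymp K$. By \eqref{D}, the
operator $S^{-2}D$ therefore preserves the bounds $h^{(i)}\ll_i(S/K)^i$. So
$D^jh\ll S^{2j}$, and \eqref{parts} follows from the symmetry of $D$.

By the same symmetry, Parseval's identity and Lemma \ref{local}, the part
$|t_\varphi|>U$ of the expansion is
$\ll U^{1-2j}\|\sum_n(D^jh)_nG_n\|$. Apply Proposition \ref{L2} and take $j$
large.
\end{proof}

The initial values of the recurrence are Rankin--Selberg integrals. Let
\begin{equation}\label{Fourier}
f(z)=\rho_f\sqrt y\sum_{m\ne0}\operatorname{sgn}(m)^e\lambda_f(|m|)
K_{it}(2\pi|m|y)\exp(2\pi imx)
\end{equation}
be a newform of level $q$, norm one and parity $e\in\{0,1\}$. Put
$F^{[0]}=F_0$ and $F^{[1]}=F_1-F_{-1}$.

\begin{lemma}\label{RS}
We have $\langle F^{[1-e]},f\rangle=0$, and
\begin{align*}
\langle F^{[e]},f\rangle={}&C_e\,g_e\,q^{\frac12+\alpha}\pi^{-2v}\,
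\overline{\rho_f}\,L(\hf+2u,f)L(\hf+2v,f)\\
&\times\frac{\prod_\pm\Gamma(\frac14+\frac e2+u\pm\frac{it}2)\Gamma(\frac14+\frac e2+v\pm\frac{it}2)}
{\Gamma(\frac12+e+\alpha)\Gamma(\frac12+e+\beta)},
\end{align*}
where $C_0=2$ and $C_1\ne0$ is absolute. For $q=1$, the formula with $e=0$ also
gives $b_0(f)$ for $f=E(\cdot,\frac12+it)$. In that case
$\rho_f=2\pi^{1/2+it}/(\Gamma(\frac12+it)\zeta(1+2it))$ and
$L(s,f)=\zeta(s+it)\zeta(s-it)$.
\end{lemma}

\begin{proof}
The reflection $z\mapsto-\bar z$ interchanges $F_n$ and $F_{-n}$, which gives
the first claim.

Let $s=\frac12+\alpha$. In $Z_0(\Lambda_q,s)$, the vectors $d+cqz$ with
$(d,q)>1$ contribute a combination of the series $Z_0(\Lambda_a,s)$ with
$a\mid q$ and $a<q$. These lead to functions of lower level, which are
orthogonal to $f$. The other vectors contribute
$2q^s\zeta^{(q)}(2s)E_\infty(z,s)$, where $\zeta^{(q)}$ omits the primes
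dividing $q$. We unfold for large $\Re s$ and use
\begin{gather*}
\zeta^{(q)}(2s)\sum_{m\ge1}\frac{\lambda_f(m)}{m^s}\sum_{ab=m}(a/b)^\beta
=L(s+\beta,f)L(s-\beta,f),\\
\int_0^\infty K_\beta(y)K_{it}(y)y^{s-1}\dd y
=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm\beta\pm it}2\Big).
\end{gather*}
This proves the case $e=0$.

By \eqref{RL}, $(\frac12+\alpha)(\frac12+\beta)F^{[1]}/g_1$ is a nonzero
constant times $y^2$ times the Jacobian of $Z_0(\Lambda_q,\frac12+\alpha)$ and
$Z_0(\Lambda_1,\frac12+\beta)$. The same unfolding leaves
$sy^{s+1}\partial_xZ_0(\Lambda_1,\frac12+\beta)$, and gives the case $e=1$.

For Eisenstein series we use \cite{Za}. There the regularized integral of
three Eisenstein series is evaluated by the same unfolding, and that of two
Eisenstein series is shown to vanish.
\end{proof}

\section{Evaluation of $\E$}

In this section $q=1$. Odd forms vanish at $i$, so we keep only even
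$\varphi$. For these, $b_n(\varphi)$ is even in $n$.

\subsection{Spectral coefficients and the proof of Theorem \ref{T1}}

With rising factorials $(x)_m$, put
\begin{equation}\label{pn}
\Pi_m(t)=\frac{(\frac14+u+\frac{it}2)_m(\frac14+u-\frac{it}2)_m}{(\frac12+\alpha)_m(\frac12+\beta)_m},
\qquad
p_n(t)=\sum_{m\ge0}\frac{(-n)_m(n)_m}{m!\,(\frac12)_m}\Pi_m(t).
\end{equation}
The $p_n$ are the Wilson polynomials in $(t/2)^2$ with parameters
$\frac14\pm u$, $\frac14\pm v$. Their recurrence \cite[\S9.1]{KLS} is
\eqref{raw} with $\frac14+t^2$ in place of $\Delta$. At $n=0$ this is checked
directly from $2(\frac12+\alpha)(\frac12+\beta)p_1=\frac14-\alpha^2-\beta^2-t^2$.
So every even solution of $Db=(\frac14+t^2)b$ satisfies
\begin{equation}\label{even}
b_n/g_n=p_n(t)\,b_0/g_0 .
\end{equation}
The generating function \cite[\S9.1]{KLS} is
\begin{multline*}
\sum_{n\ge0}\frac{(\frac12+\alpha)_n(\frac12+\beta)_n}{(\frac12)_n\,n!}p_n(t)z^n\\
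={}_2F_1(\tfrac14+u+\tfrac{it}2,\tfrac14-u+\tfrac{it}2;\hf;z)\,
{}_2F_1(\tfrac14+v-\tfrac{it}2,\tfrac14-v-\tfrac{it}2;\hf;z).
\end{multline*}
For real $t\ne0$, its singular terms at $z=1$ are multiples of
$(1-z)^{\mp it}$. Gauss's connection formula and Darboux's method give
\[
p_n(t)=\frac{\sqrt\pi\,\Gamma(\frac12+\alpha)\Gamma(\frac12+\beta)}{n^{\frac12+2u}}
\bigg(\sum_\pm\frac{\Gamma(\pm it)\,n^{\pm it}}
{\prod_{w\in\{u,-u,v,-v\}}\Gamma(\frac14+w\pm\frac{it}2)}+o(1)\bigg)
\]
as $n\to\infty$ with the other parameters fixed. We also have
$g_n\sim(n/\pi)^{2u}$. Together with Lemma \ref{RS}, this identifies the
function that Lemma \ref{ode} attaches to $b_n(\varphi)$. It is
\begin{equation}\label{phi}
\phi(x)=\sum_\pm c_\varphi^\pm\,x^{-\frac12\pm it_\varphi},\qquad
c_\varphi^\pm=c(\pm t_\varphi)\,\overline{\rho_\varphi}\,
L(\hf+2u,\varphi)L(\hf+2v,\varphi).
\end{equation}
All uniformity now comes from Lemma \ref{ode}.

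By symmetry assume $\Re u,\Re v\ge0$. We have
$\rho_\varphi\Gamma(it_\varphi)\ll\tau^{-1/2+\epsilon}$. For cusp forms this
is \cite{HL}, and for Eisenstein series the modulus is $2/|\zeta(2it)|$. We
also have $L(\frac12+iy,\varphi)\ll(\tau+|y|)^{1/3+\epsilon}$, by Jutila and
Motohashi \cite{JM} for cusp forms and by Weyl's bound for $\zeta$. By
convexity,
\[
L(\hf+2u,\varphi)\ll\tau^B(1+|u|)^{(1-4\Re u)/3+\epsilon}.
\]
The Gamma quotient in \eqref{c} containing $u$ is $O((\tau+|u|)^{2\Re u})$.
The same holds for $v$. Since $\kappa=2\max(\Re u,\Re v)$, we get
\[
c_\varphi^\pm\ll\tau^BT^{(1+\kappa)/3+\epsilon}.
\]

Take $S=1$ and $\eta=\epsilon/4$ in Proposition \ref{spec}. Lemma \ref{ode}
applies for $|t_\varphi|\le U$ and $n\ge K$, and gives
$b_n(\varphi)\ll n^{-1/2}(|c_\varphi^+|+|c_\varphi^-|)$. Theorem \ref{T1} now
follows from \eqref{main}, \eqref{parts} with $j$ large, Lemma \ref{local} and
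Weyl's law. \qed

\subsection{The Maa\ss{} spectrum and the proof of Theorem \ref{T2}}

For fixed shifts and fixed $\varphi$, Lemma \ref{ode} and \eqref{phi} give
\[
\sum_n\Phi\Big(\frac n{2K}\Big)b_n(\varphi)
=\sum_\pm c^\pm_\varphi\,\widetilde\Phi(-\hf\pm it_\varphi)(2K)^{\frac12\pm it_\varphi}+o(K^{1/2}).
\]
The preceding bounds allow dominated convergence in \eqref{main}. The
Eisenstein integral is $o(K^{1/2})$ by the Riemann--Lebesgue lemma. This
proves \eqref{second}.

Put
\[
B_t(u,v)=\sum_{t_j=t}\overline{\rho_j}\,u_j(i)L(\hf+2u,u_j)L(\hf+2v,u_j).
\]
The series in \eqref{second}, divided by $K^{1/2}$, is a uniformly almost
periodic function of $\log K$ with mean zero. Since $c(t)\ne0$, it is nonzero
as soon as $B_t(u,v)\widetilde\Phi(-\frac12+it)\ne0$ for one $t>0$. It then
does not tend to zero. If it is real, its upper limit is positive and its
lower limit is negative. Below we use Weyl's bound in the form
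\begin{equation}\label{Ei}
E(i,\hf+it)=2L_0(\hf+it)/\zeta(1+2it)\ll\tau^{1/3+\epsilon}.
\end{equation}

\emph{Proof of} (i). Let $\mathcal T=\{t_j:u_j(i)\ne0\}$. For $t\in\mathcal T$
the entire function $B_t$ is not identically zero. To see this, let
$u\to+\infty$ and use the linear independence of the $L(s,u_j)$. So for almost
all imaginary $(u,v)$ we have $B_t(u,v)\ne0$ for every $t\in\mathcal T$.

Let $h$ be a Schwartz function with compactly supported Fourier transform.
Apply the pre-trace formula at $i$ to $h(t-V)+h(-t-V)$. The stabilizer of $i$
gives the main term. The finitely many other group elements give
$O(V^{1/2})$, and \eqref{Ei} bounds the continuous spectrum. Hence
\[
\sum_jh(t_j-V)|u_j(i)|^2=c_0V\int h+O_h(V^{3/4}),\qquad c_0>0 .
\]
Given $\sigma>0$, we can choose $h\le0$ outside $[-\sigma,\sigma]$ with
$\int h>0$. So the gaps of $\mathcal T$ tend to zero. By Jensen's formula,
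$\widetilde\Phi(-\frac12+it)$ has only $O(V)$ zeros with $|t|\le V$. It
therefore cannot vanish on all of $\mathcal T$.

\emph{Proof of} (ii). We must show that some $B_t(0,0)$ is nonzero. Consider
the functional
\[
\mathcal I_N(b)=4^{-N}\sum_{|n|\le N}(-1)^n\binom{2N}{N+n}\frac{b_n}{g_n}.
\]
The polynomial $(-n)_m(n)_m$ has leading term $(-1)^mn^{2m}$, and it vanishes
on $|n|\le N$ if $m>N$. So \eqref{pn} and \eqref{even} give
$\mathcal I_N(b)=\Pi_N(t)b_0/g_0$ for every even solution $b$.

The sequence $M_n(i)$ is a combination of four even solutions with bounded
$t$. For shifts $O(\delta)$ this gives
$\mathcal I_N(M(i))\ll N^{-1/2+\epsilon}$. Therefore
\begin{equation}\label{binom}
\mathcal I_N(F(i))=\int\Pi_N(t_\varphi)\frac{b_0(\varphi)}{g_0}\varphi(i)\,\dd\varphi
+O(N^{-\frac12+\epsilon}).
\end{equation}
By Cauchy's formula this also holds at $u=v=0$, with $b_0$ given by Lemma
\ref{RS}.

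Suppose that all $B_t(0,0)$ vanish. Then the cusp forms contribute nothing to
\eqref{binom}. The product formula for $\Gamma$ gives
$|\Gamma(N+\frac14+\frac{it}2)|^2/\Gamma(N+\frac12)^2\ll N^{-1/2}(1+t^2/N)^{-2}$.
By \eqref{Ei} and the fourth moment of $\zeta$, the Eisenstein part is
\[
\ll N^{-1/2}\int\frac{|\zeta(\frac12+it)|^4\,\tau^{-\frac12+\frac13+\epsilon}}{(1+t^2/N)^2}\,\dd t
\ll N^{-\frac1{12}+\epsilon}.
\]

On the other hand $F_n(i)=0$ for odd $n$, so all terms of $\mathcal I_N(F(i))$
are nonnegative. Hence it is $\gg N^{-1/2}\sum_{k\le\sqrt N}L_k(\frac12)^2$.
At $u=v=0$, Stirling's formula and \eqref{A} give
\begin{equation}\label{cubic}
m(2x)=\frac{\dd}{\dd x}\big(xP_3(\log x)\big)+O(x^{-1}),
\end{equation}
where $P_3$ is cubic with leading coefficient
$L(1,\chi_{-4})/(3\zeta(2))=1/(2\pi)$. Theorem \ref{T1} then gives
$\mathcal I_N(F(i))\gg\log^3N$, a contradiction. \qed

\subsection{Proof of Corollary \ref{C1}}

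Let $S=K^{1/3}$ and $[a,b]\subset[1.1,1.9]$. Choose a smooth majorant and
minorant $\Phi$ of the indicator function of $[a,b]$. We require bounded
variation, $\Phi^{(j)}\ll S^j$, and agreement with the indicator outside
intervals of length $O(1/S)$.

For shifts $O(\delta)$, the spectral large sieve \cite{DI} gives
$\int_{|t_\varphi|\le V}|L(\frac12+2u,\varphi)|^4\dd\varphi\ll V^{2+\epsilon}$.
With Lemma \ref{local} and H\"older's inequality this yields
\[
\int_{|t_\varphi|\le V}|c_\varphi^\pm\varphi(i)|\,\dd\varphi\ll V^{\frac32+\epsilon}.
\]
For $|t|\le K$, partial summation gives
$\sum_n\Phi(n/2K)n^{-1/2+it}\ll K^{1/2}/\tau$. By Lemma \ref{ode}, the inner
sum in \eqref{main} is therefore
$\ll(K^{1/2}\tau^{-1}+K^{-1/2}\tau^2)\sum_\pm|c_\varphi^\pm|$. Hence
\[
\E\ll K^\epsilon\big(K^{1/2}S^{1/2}+K^{-1/2}S^{7/2}\big)\ll K^{\frac23+\epsilon}.
\]
At $u=v=0$ the terms $L_k(\frac12)^2$ are nonnegative. The main terms for the
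two weights differ by $O(K^{1+\epsilon}/S)$. Summing over a geometric sequence
of intervals and using \eqref{cubic} gives the asymptotic formula. An error
$o(K^{1/2})$ would contradict Theorem \ref{T2}(ii), by partial summation. \qed

\section{Evaluation of $\E_\fl$}

\subsection{A single twist}

Take $S=1$ and $\eta$ small in Proposition \ref{spec}, and put
$N=\lceil C(1+U)^2T\rceil\le K$. For $|t_\varphi|\le U$ and $n\asymp K$, Lemma
\ref{ode} gives
\[
b_n(\varphi)\ll K^{\theta_\varphi-\frac12}(\log K)\,N^{3/2}
\big(|b_N(\varphi)|+|b_{N-1}(\varphi)|\big).
\]
By Cauchy's inequality and Parseval's identity, the integral in \eqref{main} is
\[
\ll K^{\frac12+\epsilon}N^{3/2}\big(\|G_N\|+\|G_{N-1}\|\big)
\bigg(\int_{|t_\varphi|\le U}K^{2\theta_\varphi}|\varphi(z_\fl)|^2\dd\varphi\bigg)^{1/2}.
\]
By Lemma \ref{local}, the last integral is
$\ll U^2+q^\epsilon(1+K/q)^{2\theta(\fl)}$. Proposition \ref{L2} now proves
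Theorem \ref{T3}(i). The same argument bounds the part of the spectrum with
$\theta_\varphi\le\theta'$, with $\theta'$ in place of $\theta(\fl)$.

\subsection{Ji's conjecture}

If $\theta(\fl)=0$ for all $\fl$, the conjecture follows from (i). For the
converse, we first note that
\begin{equation}\label{old}
f(dz_\fl)=f(z_{\fl_0})
\end{equation}
if $f$ has level $q_0$, $dq_0\mid q$, and $\fl_0$ is the divisor of $\fl$ of
norm $q_0$. Indeed, every lattice between $\Z[i]$ and $\fl$ is an ideal. So at
$z_\fl$ the pair $(\Lambda_d,\Lambda_{dq_0})$ is similar to $(\Z[i],\fl_0)$.

Assume the conjecture, and let $\fl$ have least norm subject to
$\theta=\theta(\fl)>0$. Fix imaginary $u,v$ with $uv(u^2-v^2)\ne0$. They lie in
Ji's range for large $K$. The sequence
\[
b_n=\sum_{\theta_\varphi=\theta}\langle F_n,\varphi\rangle\varphi(z_\fl)
\]
satisfies $Db=(\frac14-\theta^2)b$. Lemma \ref{ode} attaches to it a function
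$c_1x^{\theta-1/2}+c_2x^{-\theta-1/2}$. By Section 6.1,
\[
16\,\E_\fl=c_1\widetilde\Phi(\theta-\hf)(2K)^{\frac12+\theta}+o(K^{\frac12+\theta}).
\]
The conjecture forces $c_1=0$. Hence $b_n\ll|n|^{-1/2-\theta}$ and
$b_{n+1}-b_n\ll|n|^{-3/2-\theta}$ as $n\to+\infty$. Since
$G_{-n}(z_\fl)=G_n(z_{\bar\fl})$, the conjecture for $\bar\fl$ gives the same
bounds as $n\to-\infty$.

For imaginary shifts $a_n\ge(n+\frac12)^2$. Also $e_n\ge0$, by the
arithmetic--geometric mean inequality. Summation by parts in \eqref{D} gives
\[
(\tfrac14-\theta^2)\sum_n|b_n|^2\ge\sum_n(n+\hf)^2|b_{n+1}-b_n|^2 .
\]
The right side is at least $\frac14\sum|b_n|^2$. This is Hardy's inequality;
it follows by applying Cauchy's inequality to
$\sum|b_n|^2=-\sum(n+\frac12)(|b_{n+1}|^2-|b_n|^2)$. Hence $b=0$.

By \eqref{old} and the choice of $\fl$, exceptional oldforms vanish at
$z_\fl$. Apply Lemma \ref{RS} to $b_0=0$ and to $b_1-b_{-1}=0$. We obtain
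\[
\sum_f\overline{\rho_f}\,f(z_\fl)L(\hf+2u,f)L(\hf+2v,f)=0,
\]
where $f$ runs over the newforms of level $q$ with $\theta_f=\theta$ and either
given parity. This identity continues to all $u,v$. Letting $u\to+\infty$ and
using linear independence, we find that every $f(z_\fl)$ is zero. This
contradicts the definition of $\theta$, and proves Theorem \ref{T3}(ii).

\subsection{The exceptional spectrum on average}

Here the shifts are $O(\delta)$. Let $\mathcal N(q)$ be the set of exceptional
newforms of level $q$ and norm one. For $f\in\mathcal N(q)$ we have
$|\rho_f|^2=q^{-1+o(1)}$ and $L(1,\operatorname{Ad}f)=q^{o(1)}$ by
\cite{HL,Iw2}.

\begin{lemma}\label{wald}
If $\fl$ is primitive of norm $q$ and $f\in\mathcal N(q)$, then
\[
|f(z_\fl)|^2\ll q^{-1+\epsilon}\,|L(\hf,f)L(\hf,f\otimes\chi_{-4})| .
\]
\end{lemma}

\begin{proof}
The pair $(\Z[i],\fl)$ determines an adelic vector for $f$, of mean square
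$1/V_q$. It is invariant under the local units of $\mathbb Q(i)$ at every
place. The class number is one, so its period over the torus of
$\mathbb Q(i)$ is a fixed multiple of $f(z_\fl)$. Waldspurger's formula
\cite[Proposition 7]{Wal} therefore reads
\[
V_q|f(z_\fl)|^2=c_0\,\frac{L(\frac12,f)L(\frac12,f\otimes\chi_{-4})}{L(1,\operatorname{Ad}f)}
\prod_{p\mid2q\infty}I_p
\]
with $c_0$ absolute. Up to bounded local $L$-factors, $I_p$ is the integral of
the normalized matrix coefficient over the local torus.

At $2$ and $\infty$ the torus is compact, so $I_p\ll1$. An odd $p\mid q$ is
split, and the local pair is
$(\Z_p\oplus\Z_p,\ q\Z_p\oplus\Z_p)$. So the local vector is the newvector and
the torus is diagonal. In the Kirillov model the integral equals
$|\sum_j\lambda_f(p^j)p^{-j/2}|^2/\sum_j|\lambda_f(p^j)|^2p^{-j}$, which is
$O(1)$. Thus the product is $O(q^\epsilon)$.
\end{proof}

\begin{lemma}\label{tree}
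Let $q$ be the norm of a primitive ideal, $dq_0\mid q$ and
$f\in\mathcal N(q_0)$. Indicating the level by a superscript, we have
\[
V_q^{-1}|\langle F_n^{(q)},f(d\,\cdot)\rangle|
\le(q/q_0)^{1/4}\,V_{q_0}^{-1}|\langle F_n^{(q_0)},f\rangle| .
\]
\end{lemma}

\begin{proof}
Let $J(a,b,d)$ be the mean value of
$Z_n(\Lambda_b,\frac12+\alpha)Z_{-n}(\Lambda_a,\frac12+\beta)\overline{f(dz)}$,
and let $N=\operatorname{lcm}(a,b,dq_0)/\gcd(a,b,d)$. Both are unchanged when
$a,b,d$ are multiplied by a common factor.

At a prime $p$, the lattices involved span a path of length
$\operatorname{ord}_pN$ in the Bruhat--Tits tree. Each Eisenstein factor sits
at a vertex, and $f$ occupies a segment of length $\operatorname{ord}_pq_0$.
Call $(a,b,d)$ admissible if $N\mid q$ and if, at each $p\mid q_0$, the two
Eisenstein factors are not both strictly on the same side of that segment. The
triple $(1,q,d)$ is admissible. We prove by induction on $N$ that admissible
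triples satisfy
\[
|J(a,b,d)|\le(N/q_0)^{1/4}|J(1,q_0,1)| .
\]

If $N=q_0$, we may take $d=1$ and $a,b\mid q_0$. As $f$ is new, $J$ vanishes
unless $ab=q_0$ and $(a,b)=1$. In that case an Atkin--Lehner involution gives
$J=\pm J(1,q_0,1)$.

Otherwise take $p\mid N/q_0$. Some end of the path is occupied by exactly one
factor, which depends at $p$ only on that vertex. If $p\nmid q_0$, this is
because there are three vertices and two ends. If $p\mid q_0$, it follows from
admissibility. That factor is a Hecke eigenfunction. Its sum over the $p+1$
neighbours of a vertex is $p^{1/2}\xi$ times its value there, with
$|\xi|\le p^{1/4}+p^{-1/4}$.

Average over the end vertex with the rest of the path fixed. Let $J'$ and $J''$
be obtained by moving this factor inward by one and two steps. Then
\[
J=\frac{p^{1/2}\xi}{p+1}J'\quad\text{if }p\parallel N,
\qquad J=\frac{\xi}{p^{1/2}}J'-\frac1pJ''\quad\text{if }p^2\mid N .
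\]
The new triples are admissible, with $N$ replaced by a divisor of $N/p$. In
the first case the coefficient has modulus at most $1$. In the second case
$p\ge5$, because $4\nmid q$ and $3\nmid q$. Then
$p^{-1/4}+p^{-3/4}+p^{-1}\le p^{1/4}$, which completes the induction.
\end{proof}

\begin{lemma}\label{watt}
For $Q\ge1$ and $w=O(\delta)$,
\[
\sum_{q\asymp Q}\sum_{f\in\mathcal N(q)}
\Big(Q^{\theta_f}|L(\hf+w,f)|^4+Q^{3\theta_f}|L(\hf,f)|^2\Big)\ll Q^{2+\epsilon}.
\]
\end{lemma}

\begin{proof}
We use Watt's large sieve inequality \cite[Theorem 2]{Watt}, in the form
\cite[Proposition 3.5]{Pa}. Let $\Psi_1,\Psi_2$ be supported on $x\asymp1$ with
$\Psi_i^{(j)}\ll S^j$, and let $\rho_\varphi(m)$ denote the Fourier
coefficients at $\infty$. For $X\le Q^2/(N_1^2N_2)$ it states that
\[
\sum_{q\asymp Q}\sum_{\theta_\varphi>0}X^{2\theta_\varphi}
\bigg|\sum_{m_1,m_2}\Psi_1\Big(\frac{m_1}{N_1}\Big)\Psi_2\Big(\frac{m_2}{N_2}\Big)
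\rho_\varphi(m_1m_2)\bigg|^2\ll Q^\epsilon S^5(Q+N_1N_2)N_1N_2 .
\]
Keeping only newforms and replacing $\rho_f(m)$ by $\lambda_f(m)$ costs a
factor $Q^{1+\epsilon}$.

Apply the approximate functional equation \cite[Theorem 5.3]{IK}, a dyadic
partition and Mellin inversion. At a cost $Q^\epsilon$, each $L$-value is
replaced by an average of sums $N^{-1/2}\sum_m\lambda_f(m)\Psi(m/N)$. Here
$N\le Q^{1/2+\epsilon}$, $S\le Q^\epsilon$, and $\Psi$ does not depend on $f$.

For the second moment take $N_1=1$, $N_2=N$ and $X=Q^{3/2-\epsilon}$. For the
fourth moment write
\[
\Big(\sum_m\lambda_f(m)\Psi\Big(\frac mN\Big)\Big)^2
=\sum_{(d,q)=1}\sum_{m_1,m_2}\lambda_f(m_1m_2)
\Psi\Big(\frac{dm_1}N\Big)\Psi\Big(\frac{dm_2}N\Big).
\]
Use Minkowski's inequality in $d$, and take $N_1=N_2=N/d$ and
$X=Q^{1/2-3\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(iii)]
By Section 6.1, the spectrum with $\theta_\varphi=0$ contributes
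$O(K^{1/2+\epsilon}Q^{3/2})$ in total.

Let $f\in\mathcal N(q_0)$ with $q_0\mid q$. The span of the $f(dz)$ in
$L^2(Y_q)$ has an orthonormal basis of functions
$(V_{q_0}/V_q)^{1/2}\sum_{d\mid q/q_0}\xi(d)f(dz)$ with $\xi(d)\ll q^\epsilon$
\cite[Section 5]{BM}. Since $t_f$ and the shifts are bounded, Lemmas \ref{ode}
and \ref{RS} give
\[
\langle F_n^{(q_0)},f\rangle\ll K^{\theta_f-\frac12+\epsilon}
|L(\hf+2u,f)L(\hf+2v,f)|\qquad(n\asymp K).
\]
By \eqref{old} and Lemmas \ref{wald} and \ref{tree}, this span contributes to
$\E_\fl$ at most
\[
K^{\frac12+\theta_f+\epsilon}(q/q_0)^{1/4}q_0^{-1/2}\,
|L(\hf+2u,f)L(\hf+2v,f)|\,|L(\hf,f)L(\hf,f\otimes\chi_{-4})|^{1/2}.
\]

For $q_0\asymp Q_0$ we have
$K^{\theta_f}\le(1+K/Q_0^2)^{7/64}\,Q_0^{\theta_f/2}Q_0^{3\theta_f/2}$. The map
$f\mapsto f\otimes\chi_{-4}$ is injective, preserves $\theta_f$, and produces
newforms of level $\asymp Q_0$. So Cauchy's inequality and Lemma \ref{watt}
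apply to the sum over $q_0$ and $f$. Each $q_0$ divides the norms of
$O(Q^{1+\epsilon}/Q_0)$ ideals $\fl$. The total contribution of
$q_0\asymp Q_0$ is therefore
\[
\ll K^{\frac12+\epsilon}(Q/Q_0)^{5/4}Q_0^{3/2}(1+K/Q_0^2)^{7/64}.
\]
Since $7/32<1/4$, this is largest for $Q_0=Q$.
\end{proof}

\section{Evaluation of the Mollified Moments}

Fix $0<\nu<\frac14$ and a real polynomial $P(x)=\sum_{j\ge4}c_jx^j$. Put
$\widehat P(w)=\sum_jc_j\,j!\,w^{-j-1}$. With the M\"obius function of $\Z[i]$,
define the real numbers
\[
\psi_k=\sum_{N(\fm)\le K^\nu}\frac{\mu(\fm)\lambda(\fm)^k}{N(\fm)^{1/2}}
P\Big(\nu-\frac{\log N(\fm)}{\log K}\Big).
\]

\begin{proposition}\label{moll}
For $r=1,2$,
\[
\sum_k\Phi\Big(\frac kK\Big)\big(L_k(\hf)\psi_k\big)^r=K\widetilde\Phi(0)I_r+o(K),
\]
where $I_1=P(\nu)+P'(\nu)$ and $I_2=I_1^2+\frac13\int_0^\nu P''(x)^2\dd x$.
\end{proposition}

\begin{proof}
We first replace each twisted moment by its main term. For $r=2$, Theorem
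\ref{T3}(iii) and the divisor bound give
\[
\sum_{N(\fm_1),N(\fm_2)\le K^\nu}\frac{|\E_{\fm_1\fm_2}|}{N(\fm_1\fm_2)^{1/2}}
\ll\max_{Q\le K^{2\nu}}K^{\frac12+\epsilon}Q\,(1+K/Q^2)^{7/64}=o(K).
\]
This step works for arbitrary bounded coefficients.

For $r=1$, use
\[
L_k(\hf)=\frac2{2\pi i}\int_{(1)}\frac{\Gamma(2k+\frac12+s)}{\Gamma(2k+\frac12)}
\pi^{-s}L_k(\hf+s)e^{s^2}\frac{\dd s}s ,
\]
in which only ideals $\fa$ of norm at most $K^{1+\epsilon}$ matter. If
$\fa\fm$ is not rational, then
$|\lambda(\fa\fm)-1|\gg N(\fa\fm)^{-1/2}\ge K^{-3/4}$, and the sum over $k$ is
negligible. The other ideals give $q^{-1/2-s}\zeta(1+2s)$, where $q$ is the
norm of the primitive part of $\fm$. Move the line to $\Re s=-\frac12$. Up to
$O(K^{-1/2})$, we obtain the value at $\alpha=0$ of
$\sum_\pm\gamma_{2k}(\pm\alpha)q^{-1/2\mp\alpha}\zeta(1\pm2\alpha)$. The total
error is $O(K^{3/4})$.

Now let
\[
R_r(\boldsymbol\alpha,\mathbf z)=\sum_{\prod\fa_i\fm_i\ \mathrm{rational}}\
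\prod_{i=1}^r\frac{\mu(\fm_i)}{N(\fa_i)^{\frac12+\alpha_i}N(\fm_i)^{\frac12+z_i}} .
\]
By Mellin inversion, the $r$-th moment is $o(K)$ plus the value at
$\boldsymbol\alpha=0$ of the holomorphic function
\begin{equation}\label{contour}
\sum_{\pm}\int\Phi\Big(\frac xK\Big)\prod_i\gamma_{2x}(\pm\alpha_i)\,\dd x
\int R_r\Big(\pm\boldsymbol\alpha,\frac{\mathbf w}{\log K}\Big)
\prod_i\widehat P(w_i)e^{\nu w_i}\frac{\dd w_i}{2\pi i}.
\end{equation}
Here the $r$ signs are independent and the lines $\Re w_i$ lie far to the right.

Comparing the terms with $\prod\fa_i\fm_i=(p)$ shows that $R_r$ equals
\[
\frac{\prod_i\zeta(1+2\alpha_i)L(1+2z_i,\chi_{-4})
\prod_{i<j}L_0(1+\alpha_i+\alpha_j)L_0(1+z_i+z_j)}{\prod_{i,j}L_0(1+\alpha_i+z_j)}
\]
times an Euler product that is holomorphic and bounded when all real parts
exceed $-\frac1{10}$. Near the origin, $R_r$ is therefore
\[
R_r^0=\frac{\prod_{i,j}(\alpha_i+z_j)}{\prod_i2\alpha_i\prod_{i<j}(\alpha_i+\alpha_j)(z_i+z_j)}
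\]
times a holomorphic function. That function equals $1$ at the origin, because
$R_r=R_r^0=1$ when $\mathbf z=\boldsymbol\alpha$.

Compute the value of \eqref{contour} at $0$ as its mean over
$\alpha_1=a/\log K$ and $\alpha_2=b/\log K$, with $|a|=1$ and $|b|=2$. Move the
lines to $\Re w_i=3$. Since $1/L_0(1+s)\ll|s|$ for $\Re s\ge0$, we have
$R_r\ll\prod|w_i|^3$ there, while $\widehat P(w)\ll|w|^{-5}$. By dominated
convergence we may replace $R_r$ by $R_r^0$, and the factors
$\gamma_{2x}(\pm\alpha_i)$ by $e^{\pm a}$ and $e^{\pm b}$.

For $r=1$ the result is $K\widetilde\Phi(0)$ times the value at $a=0$ of
$\sum_\pm e^{\pm a}(P'(\nu)\pm aP(\nu))/(\pm2a)$, which is $I_1$. For $r=2$ it
is $K\widetilde\Phi(0)$ times the value at $a=b=0$ of the sum, over the signs
of $a$ and $b$, of
\[
\frac{e^{a+b}}{4ab(a+b)}\int_0^\nu\big(P''+(a+b)P'+abP\big)^2\dd x .
\]
Taylor expansion gives
$\int_0^\nu(\frac13P''^2+2PP''+2P'^2+2P'P''+2PP')\,\dd x=I_2$.
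\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
For $\Phi\ge0$, Cauchy's inequality and Proposition \ref{moll} give
\[
\sum_{L_k(1/2)\ne0}\Phi(k/K)\ge\big(I_1^2/I_2-o(1)\big)K\widetilde\Phi(0).
\]
We have $I_1=\int_0^\nu P''(x)(1+\nu-x)\,\dd x$. Polynomials divisible by $x^2$
are dense in $L^2(0,\nu)$, so we may let $P''$ approach $1+\nu-x$. Then
$I_1^2/I_2$ approaches $1-(1+\nu)^{-3}$, which tends to $61/125$ as
$\nu\to\frac14$. Finally let $\Phi$ increase to the indicator function of
$(1,2)$, and sum dyadically.
\end{proof}

\section{A conjecture on large twists}

The factor $q^{1/2}$ in Theorem \ref{T3} arises because the spectral terms are
added in absolute value. Square-root cancellation among them, together with
Selberg's conjecture, suggests the following uniform version of Ji's
conjecture. We cannot prove it.

\begin{conjecture}
For $u,v\ll1/\log K$ we have $\E_\fl\ll_{\Phi,\epsilon}K^{1/2+\epsilon}$,
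uniformly for $N(\fl)\le K$.
\end{conjecture}

It would allow every $\nu<\frac12$ in Section 7, and so raise the proportion
in Corollary \ref{C2} to $19/27$.

\end{document}
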